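# On the non-eigenvalues of adjacency operators of locally finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an infinite connected locally finite graph $\Gamma$, let $N(\Gamma)$ be the set of complex numbers that are not eigenvalues of the adjacency operator acting on all complex functions on the vertices. Trofimov proved that $N(\Gamma)$ consists of algebraic numbers. We show that the sets $N(\Gamma)$ are exactly the sets of algebraic numbers closed under algebraic conjugation. In particular, there is a graph whose eigenvalues are precisely the transcendental numbers. For Cayley graphs of virtually abelian groups, exactly the finite sets of this kind occur. Thus no algebraic number can be added to Trofimov's theorem, even for vertex-transitive graphs, and Problem 15.89 of the Kourovka Notebook has a negative answer.

Bibliography: 6 titles.

## 1. Introduction

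All graphs below are undirected and simple. For a locally finite graph $\Gamma$, the adjacency operator acts on the space $\mathbb C^{V(\Gamma)}$ of all functions by
$$(A_\Gamma f)(v)=\sum_{u\in\Gamma(v)}f(u),$$
where $\Gamma(v)$ is the set of neighbours of $v$. No growth condition is imposed on eigenfunctions. We study the set
$$N(\Gamma)=\{\lambda\in\mathbb C:\ \lambda\text{ is not an eigenvalue of }A_\Gamma\}$$
for infinite connected $\Gamma$.

Trofimov [1, Theorem 6.1] proved that $N(\Gamma)$ contains only algebraic numbers. In [1, § 8] he gave cubic graphs for which it contains $0$, the roots of $x^3-x^2-6x+2$, or the roots of $x^3+x^2-1$. The closest later work is his paper [2]. There, for each prime $p$, a graph is constructed with all positive integer multiples of $p$ in $N(\Gamma)$, and a necessary condition is given for a number to lie in some $N(\Gamma)$. His Problem 15.89 in [3] asks whether $N(\Gamma)$ is empty when $\Gamma$ is vertex-transitive.

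Call $\Lambda\subseteq\overline{\mathbb Q}$ *Galois-stable* if it contains all algebraic conjugates of its elements. The paper is arranged as follows.

In § 2 we recall two results of [1] and derive the necessary conditions on $N(\Gamma)$.

In § 3 we prove that *the sets $N(\Gamma)$ are exactly the Galois-stable subsets of $\overline{\mathbb Q}$* (Theorem 3.1). The idea of cutting off solutions by a finite subgraph whose Green function has a zero comes from [1, § 8.3]. Here the zeros are prescribed arbitrarily, and finitely supported eigenfunctions are excluded at the same time.

In §§ 4–6 we prove that *for Cayley graphs of virtually abelian groups, the sets $N(\Gamma)$ are exactly the finite Galois-stable sets* (Theorem 6.1). Section 4 turns weighted Cayley graphs into ordinary ones. It splits an operator into finite blocks by characters of a normal subgroup, a method familiar from lamplighter groups [4]. Section 5 gives identities for sums of hermitian squares, which are used through the standard notion of an order unit (see [5]). The required weights are constructed in § 6.

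Section 7 contains a counterexample of degree $6$ to Problem 15.89 and two questions that remain open. We know of no earlier answer to that problem, but we claim no priority for the existence of a single counterexample.

We write $\delta_v$ and $\mathbf 1_B$ for the indicator functions of a vertex $v$ and a set $B$. The support of a function or group algebra element $w$ is denoted by $\operatorname{supp}w$.

## 2. Conventions and auxiliary results

**Proposition 2.1** ([1, Theorems 6.1 and 4.2]). *Let $\Gamma$ be an infinite connected locally finite graph.*

1) *Every transcendental number is an eigenvalue of $A_\Gamma$.*

2) *If $\lambda\in N(\Gamma)$ and $v\in V(\Gamma)$, then $(A_\Gamma-\lambda)g=\delta_v$ for some finitely supported $g$.*

Let $G$ be a group. On a group algebra of $G$, the symbol $*$ denotes the linear anti-automorphism with $g^*=g^{-1}$; coefficients are not conjugated. For a finite subgroup $L$ put $e_L=|L|^{-1}\sum_{g\in L}g$.

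The algebra $\mathbb CG$ acts on $\mathbb C^G$ by $(wf)(x)=\sum_g w(g)f(xg)$, and eigenvalues of $w$ refer to this action. If $w-\lambda$ is invertible in $\mathbb CG$, then $\lambda$ is not an eigenvalue of $w$. For finite $S=S^{-1}\not\ni1$, the element $\sum_{g\in S}g$ acts as the adjacency operator of $\operatorname{Cay}(G,S)$. All components of this graph are isomorphic to $\operatorname{Cay}(\langle S\rangle,S)$, so the two graphs have the same eigenvalues.

**Proposition 2.2.** *Let $\Gamma$ be an infinite connected locally finite graph. Then $N(\Gamma)$ is a Galois-stable subset of $\overline{\mathbb Q}$. If $\Gamma$ is a Cayley graph of a virtually abelian group, then $N(\Gamma)$ is finite.*

*Proof.* For the first assertion, use Proposition 2.1 and apply automorphisms of $\mathbb C$ to eigenfunctions.

In the second case, a subgroup $\mathbb Z^r$ of finite index identifies $A_\Gamma$ with a square matrix $\mathbf A(t)$ over $\mathbb Z[t_1^{\pm1},\dots,t_r^{\pm1}]$ satisfying $\mathbf A(t)^{\mathsf T}=\mathbf A(t^{-1})$. Put $\Delta(\lambda,t)=\det(\mathbf A(t)-\lambda)$. A zero of $\Delta(\lambda,\cdot)$ in $(\mathbb C^\times)^r$ gives an eigenfunction. If there is no zero, then $\Delta(\lambda,\cdot)$ is a nonzero monomial, hence a constant by symmetry, and $A_\Gamma-\lambda$ is invertible.

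So $\lambda\in N(\Gamma)$ exactly when $\Delta(\lambda,\cdot)$ is a nonzero constant. If this happened for infinitely many $\lambda$, then $\Delta$ would not depend on $t$ and $N(\Gamma)$ would be cofinite. This contradicts Proposition 2.1. ∎

**Proposition 2.3.** *Let $\Lambda\subset\overline{\mathbb Q}$ be finite and Galois-stable. For a sufficiently large prime $\ell\equiv1\pmod 4$, the Galois-stable set*
$$\Lambda'=\{(\lambda-\tfrac{\ell-1}2)/\ell:\lambda\in\Lambda\}$$
*contains no algebraic integers. Moreover, if a connected Cayley graph $\Gamma'$ of a group $G'$ has $N(\Gamma')=\Lambda'$, then some connected Cayley graph $\Gamma$ of $G'\times\mathbb Z/\ell$ has $N(\Gamma)=\Lambda$.*

*Proof.* For large $\ell$, all elements of $\Lambda'$ are close to $-1/2$, so their norms are not nonzero integers. We may also assume $(-1\pm\sqrt\ell)/2\notin\Lambda$.

Write $\Gamma'=\operatorname{Cay}(G',S')$, and let $\Gamma$ have connection set
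$$(S'\times\mathbb Z/\ell)\cup(\{1\}\times\{\text{nonzero squares}\}).$$
On functions constant on the fibres $\{g\}\times\mathbb Z/\ell$, the operator $A_\Gamma$ acts as $\ell A_{\Gamma'}+(\ell-1)/2$. On functions with zero sum over every fibre, it acts fibrewise as the adjacency operator of the Paley graph, with eigenvalues $(-1\pm\sqrt\ell)/2$ (see [6]). The space of all functions is the direct sum of these two subspaces. ∎

## 3. Prescribing the non-eigenvalues of a locally finite graph

For integers $h\ge1$ and $0\le\theta<2^h$, let $T(h,\theta)$ be the complete binary tree of height $h$, with a $\theta$-regular graph added on its $2^h$ leaves. The leaves have height $0$ and the root has height $h$. Define
$$P_0=1,\qquad P_1=x-\theta,\qquad P_{k+1}=xP_k-2P_{k-1}.$$
Let $\varphi_\lambda$ be the function equal to $P_k(\lambda)$ on the vertices of height $k$. Then
$$(A_{T(h,\theta)}-\lambda)\varphi_\lambda=-P_{h+1}(\lambda)\,\delta_{\rm root}.\tag{3.1}$$

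Let $M\in\mathbb Z[x]$ have positive leading coefficient, and write $M=\sum_{k\le\deg M}c_kP_k$. By induction on $j$, the coefficient of $P_k$ in $x^j$, for $k\le j$, is a monic integer polynomial in $\theta$ of degree $j-k$. Hence all $c_k$ are positive integers when $\theta$ is large.

Call $(h,\theta)$ *admissible for $M$* if $h>\deg M$, $\theta<2^h$, and $0<c_k<2^{h-k}$ for all $k\le\deg M$. Every sufficiently large $\theta$ is admissible with all sufficiently large $h$. A *test set* is a set $B$ consisting of exactly $c_k$ vertices of height $k$ for each $k\le\deg M$. Thus
$$\sum_{v\in B}\varphi_\lambda(v)=M(\lambda).\tag{3.2}$$

**Proposition 3.1.** *Let $(h,\theta)$ be admissible for $M$. Suppose that $(A_{T(h,\theta)}-\lambda)f$ vanishes away from the root, and that $f$ has zero sum on every test set. Then $f=s\varphi_\lambda$ for some $s\in\mathbb C$ with $sM(\lambda)=0$.*

*Proof.* Since $0<c_0<2^h$, any two leaves can be exchanged between two otherwise equal test sets. So $f$ has a constant value $s$ on the leaves. The equation at a non-root vertex determines the value at its parent, and induction on the height gives $f=s\varphi_\lambda$. Now apply (3.2). ∎

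**Theorem 3.1.** *For $\Lambda\subseteq\mathbb C$ the following conditions are equivalent:*

(i) *$\Lambda=N(\Gamma)$ for some infinite connected locally finite graph $\Gamma$;*

(ii) *$\Lambda$ is a Galois-stable subset of $\overline{\mathbb Q}$.*

*Proof.* By Proposition 2.2, (i) implies (ii). Assume (ii). Choose $M_1=1,M_2,M_3,\ldots\in\mathbb Z[x]$ with positive leading coefficients and all roots in $\Lambda$, such that each $\lambda\in\Lambda$ is a root of all but finitely many $M_n$.

We construct finite graphs $X_1\subset X_2\subset\cdots$ from graphs $T_n=T(h_n,\theta_n)$, with parameters admissible for $M_n$. Start with $X_1=T_1$. Let $\mathcal B_n$ be the family of test sets in the copies of $T_n$ added at step $n$. To obtain $X_{n+1}$, take a new copy $T_B$ of $T_{n+1}$ for each $B\in\mathcal B_n$, and join its root $r_B$ to all vertices of $B$. Put
$$D_n=\sum_{B\in\mathcal B_n}\mathbf 1_B\mathbf 1_B^{\mathsf T}.$$
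This matrix is positive semidefinite, and its kernel consists of the functions on $X_n$ with zero sum on every $B\in\mathcal B_n$.

We arrange the following two conditions. In the second, the polynomials $P_k$ and the height $h$ are those of $T_{n+1}$.

$(\mathrm a_n)$ No eigenvector of $A_{X_n}$ lies in $\ker D_n$.

$(\mathrm b_n)$ For every root $\lambda$ of $M_{n+1}$, we have $P_{h+1}(\lambda)\ne0$, and $A_{X_n}-\lambda+\rho_\lambda D_n$ is nonsingular for $\rho_\lambda=P_h(\lambda)/P_{h+1}(\lambda)$.

Condition $(\mathrm a_1)$ follows from Proposition 3.1, since $M_1=1$.

Assume $(\mathrm a_n)$. For each $\lambda$, the polynomial $\det(A_{X_n}-\lambda+\rho D_n)$ in $\rho$ is nonzero. For non-real $\lambda$, it does not vanish at $\rho=0$. For real $\lambda$, it does not vanish at $\rho=i$: a kernel vector $f$ would satisfy $\bar f^{\mathsf T}D_nf=0$, contrary to $(\mathrm a_n)$.

For fixed $h$, the vector $(P_h(\lambda),P_{h+1}(\lambda))$ is the image of $(1,\lambda-\theta)$ under an invertible matrix independent of $\theta$. So different values of $\theta$ give different points of the projective line. Consequently at most $(|V(X_n)|+1)\deg M_{n+1}$ values of $\theta$ violate $(\mathrm b_n)$. Take more than this many large integers $\theta$, and then take $h$ admissible with all of them. One of these pairs satisfies $(\mathrm b_n)$, and we use it for $T_{n+1}$.

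To prove $(\mathrm a_{n+1})$, let $A_{X_{n+1}}f=\lambda f$ and $D_{n+1}f=0$. By Proposition 3.1, $f=s_B\varphi_\lambda$ on each $T_B$, with $s_BM_{n+1}(\lambda)=0$. By (3.1), the equation at $r_B$ reads
$$s_BP_{h+1}(\lambda)=\sum_{v\in B}f(v).$$
If $M_{n+1}(\lambda)\ne0$, all $s_B$ vanish, and $(\mathrm a_n)$ gives $f=0$. If $M_{n+1}(\lambda)=0$, then
$$f(r_B)=\rho_\lambda\sum_{v\in B}f(v)\qquad(B\in\mathcal B_n).\tag{3.3}$$
The equations on $X_n$ become $(A_{X_n}-\lambda+\rho_\lambda D_n)f|_{X_n}=0$. By $(\mathrm b_n)$, $f$ vanishes on $X_n$, and then all $s_B$ vanish too. This completes the induction.

The graph $\Gamma=\bigcup_nX_n$ is infinite, connected and locally finite. We show that $N(\Gamma)=\Lambda$.

Let $\lambda\in\Lambda$ and $A_\Gamma f=\lambda f$. Take any $n$ with $M_{n+1}(\lambda)=0$. For $B\in\mathcal B_n$, let $\varphi_B$ equal $\varphi_\lambda$ on $T_B$ and zero elsewhere. By (3.1) and (3.2),
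$$(A_\Gamma-\lambda)\varphi_B=-P_{h+1}(\lambda)\delta_{r_B}+P_h(\lambda)\mathbf 1_B.$$
Pair this identity with $f$. Since $A_\Gamma$ is symmetric and $\varphi_B$ is finitely supported, we obtain (3.3). As before, $f$ vanishes on $X_n$. This holds for all large $n$, so $f=0$.

Now suppose that $\lambda\in N(\Gamma)\setminus\Lambda$. By Proposition 2.1, there is a finitely supported $g$ with $(A_\Gamma-\lambda)g=\delta_r$, where $r$ is the root of $X_1$. Let $n$ be least with $\operatorname{supp}g\subseteq V(X_n)$. The equations at the roots $r_B$, $B\in\mathcal B_n$, show that $g$ has zero sum on each such $B$. Since $M_n(\lambda)\ne0$, Proposition 3.1 shows that $g$ vanishes on every copy of $T_n$ added at step $n$. This contradicts the minimality of $n$, or the fact that $g\ne0$ if $n=1$. ∎

**Corollary 3.1.** *There is an infinite connected locally finite graph whose eigenvalues are exactly the transcendental numbers.*

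**Remark 3.1.** By $(\mathrm a_n)$, the graphs constructed above have no finitely supported eigenfunctions. Also, by [1, Proposition 3.1], an element of a field of characteristic $0$ is a non-eigenvalue over that field exactly when it is algebraic and its complex conjugates lie in $N(\Gamma)$. So Theorem 3.1 settles the question over every such field.

## 4. Removing the weights from a weighted Cayley graph

The essential feature of the next proposition is that $m$ does not depend on the size of the weights.

**Proposition 4.1.** *Let $G$ have a normal subgroup $G_0\cong\mathbb Z^r$ of finite index, and let $\Sigma=\Sigma^{-1}\subset G$ be finite. There is a positive integer $m$ with the following property. Suppose that $w=w^*$ has support $\Sigma$ and that its coefficients on $\Sigma$ are positive multiples of $m$. Then there are a finite abelian group $H$ with a $G$-action and a locally finite graph $\Gamma=\operatorname{Cay}(H\rtimes G,S)$, with $S$ projecting onto $\Sigma$, such that:*

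1) *every eigenvalue of $w$ is an eigenvalue of $A_\Gamma$;*

2) *every other eigenvalue of $A_\Gamma$ is an algebraic integer.*

*Proof.* Send a basis of $G_0$ to distinct irreducible polynomials in $\mathbb F_2[X]$. This defines an injective homomorphism $\phi:G_0\to\mathbb F_2(X)^\times$. Let $x_1,\dots,x_I$ be coset representatives of $G_0$. For $g\in\Sigma$ write $x_ig=ax_j$ with $a\in G_0$. Choose $c$ bounding the degrees of the chosen irreducibles, and the degrees of the reduced numerators and denominators of these finitely many elements $\phi(a)$. Put $m=2^{2cI+1}$.

Given $w$, choose an irreducible polynomial $P\in\mathbb F_2[X]$ of degree $k>c$, with $2^k>\max_g w(g)$. Define
$$\widetilde V=\{\chi:G\to\mathbb F_2(X)\ :\ \chi(ax)=\phi(a)\chi(x)\text{ for }a\in G_0,\ x\in G\}.$$
Define $V$ in the same way over the finite field $\mathbb F_2[X]/(P)$. The group $G$ acts on both spaces by right translation.

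For $\chi\in V$, let $\tilde\chi\in\widetilde V$ be the element whose values at the $x_i$ are the representatives of $\chi(x_i)$ of degree less than $k$. Let $W\le V$ consist of those $\chi$ for which all these degrees are less than $k-c$. Then $|V:W|=2^{cI}$, and
$$\widetilde{g\chi}=g\tilde\chi\qquad\text{whenever }g\in\Sigma\text{ and }\chi,\,g\chi\in W.\tag{4.1}$$
Indeed, after clearing the denominator of $\phi(a)$, the two sides evaluated at $x_i$ are polynomials of degree less than $k$ that are congruent modulo $P$.

A nonzero element of $\widetilde V$ has trivial stabilizer in $G_0$, because $a\in G_0$ multiplies its value at $x_i$ by $\phi(x_iax_i^{-1})$. Its stabilizer in $G$ is therefore finite.

Let $H$ be the dual group of the additive group $V$, and regard the elements of $V$ as characters $H\to\{\pm1\}$. For $g\in\Sigma$, let $L_g\le H$ be the annihilator of $W\cap gW$. Then $|L_g|$ divides $m/2$, and $L_{g^{-1}}=g^{-1}L_g$.

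Choose $S_g\subset H$ to be a union of $w(g)/|L_g|$ nonzero cosets of $L_g$, with $S_{g^{-1}}=g^{-1}S_g$. This is possible: the required number of cosets is even and less than $|H:L_g|$. When $g=g^{-1}$, we use the fact that a finite set with an involution has invariant subsets of every even size up to its cardinality. The set
$$S=\{\sigma g:g\in\Sigma,\ \sigma\in S_g\}\subset H\rtimes G$$
is symmetric and does not contain the identity.

For $x\in G$ and $\chi\in V$, let $f_{x,\chi}$ equal $\chi(h)$ at $xh$, for $h\in H$, and vanish outside $xH$. Every function on $H\rtimes G$ is uniquely a locally finite combination of these functions. Direct calculation gives
$$A_\Gamma f_{x,\chi}=\sum_{g\in\Sigma}\Big(\sum_{\sigma\in S_g}(g\chi)(\sigma)\Big)f_{xg^{-1},\,g\chi}.$$
Thus $A_\Gamma$ is represented by an integer matrix. This matrix is symmetric, since the $f_{x,\chi}$ are real, orthogonal and of equal norm. Its block for the trivial character is the operator $w$.

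Now let $\chi$ be nontrivial. The inner sum vanishes unless $g\chi$ is trivial on $L_g$, that is, unless both $\chi$ and $g\chi$ lie in $W$. By (4.1), a path of nonzero matrix entries starting at $(x,\chi)$ can therefore reach only pairs $(xg^{-1},g\chi)$ for which $g\tilde\chi$ lies in the finite set $\{\tilde\psi:\psi\in W\}$. Since stabilizers are finite, there are only finitely many such $g\in G$.

So all remaining blocks are finite integer matrices. Both assertions follow. ∎

## 5. Some sums of squares in a group algebra

Let $\omega=e^{\pi i/3}$ and $C=\langle\omega\rangle$. For even $n\ge4$ put
$$K=C\wr\operatorname{Sym}(n),\qquad G=\mathbb Z[\omega]^n\rtimes K.$$
We use the following notation.

- $g_i$ is translation by $1$ in coordinate $i$.
- $C_i$ is the $i$th copy of $C$, and $\varepsilon_i=e_{C_i}$.
- $s$ is the transposition $(1\,2)$, and $L=C\wr\operatorname{Sym}\{1,2\}$.
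- $K_j=C\wr\operatorname{Sym}\{j+1,\dots,n\}$ for $j=1,2$.

The group $K_1$ commutes with $C_1$ and $g_1$. The group $K_2$ commutes with $L$, $g_1$ and $g_2$. Hence
$$e=e_K,\qquad p=(1-\varepsilon_1)e_{K_1},\qquad q=(1-e_L)e_{K_2}$$
are self-adjoint idempotents of $\mathbb QG$, and $pq=p$.

For $1\le i\le n/2$, let $\pi_i$ exchange the ordered pairs $(1,2)$ and $(2i-1,2i)$, with $\pi_1=1$. Put $q_i=\pi_iq\pi_i^{-1}$. The idempotent $\pi_ie_L\pi_i^{-1}$ annihilates $q_i$, and acts as the identity on $e$ and on each $q_j$ with $j\ne i$. Therefore
$$e,\ p,\ q_2,\ \dots,\ q_{n/2}$$
are pairwise orthogonal.

Define
$$y=eg_1p,\qquad u=yy^*,\qquad v=y^*y,\qquad \tau=eg_1\varepsilon_1g_1^{-1}e.$$
Then $u=e-\tau$, and $\tau=\tau^*$ has nonnegative coefficients. Its support $\Omega$ is a union of double cosets of $K$ and contains $K$. Since $1-\omega=\omega^{-1}$, it also contains $g_1$, and hence $g_1^{-1}$ and $g_2$. Put
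$$\Sigma=\Omega^3=\operatorname{supp}\tau^3.$$
Finally, let $z_1,\dots,z_7$ be the elements
$$u,\quad u^2,\quad u^3,\quad p,\quad v,\quad y+y^*,\quad uy+y^*u,$$
and let $\mathcal H$ be the family consisting of $u$, $p$ and the fourteen elements $u+p\pm z_k$.

**Proposition 5.1.** *There is a family $\mathfrak B$ of $19$ elements $b\in(e+p)(\mathbb QG)q$, supported in $\Sigma$, such that every member of $\mathcal H$ is a nonnegative rational combination of the elements $bb^*$.*

*Proof.* Put
$$a_0=pg_1^{-1}\varepsilon_1g_1p,\qquad a_1=pg_1^{-1}sg_1p.$$
The decomposition $K=C_1K_1\sqcup K_1sK_1$ gives
$$e=\tfrac1n\varepsilon_1e_{K_1}+\tfrac{n-1}n e_{K_1}se_{K_1},\qquad\text{whence}\qquad v=\tfrac1na_0+\tfrac{n-1}na_1.$$
Since $p\varepsilon_2=p$, $s\varepsilon_2=\varepsilon_1s$ and $g_1^{-1}sg_1=g_2sg_2^{-1}$, we also have
$$a_1=pg_1^{-1}\varepsilon_1s\varepsilon_1g_1p=pg_2sg_2^{-1}p.$$
Consider
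$$b_1=pg_1^{-1}(1-\varepsilon_1),\qquad b_2=pg_1^{-1}\varepsilon_1(1-s),\qquad b_3=pg_2(1+s).$$
Each satisfies $b_je_{K_2}=b_j$ and $b_je_L=0$. For $b_3$, the latter equality follows from $pg_2\varepsilon_1=p\varepsilon_1g_2=0$. Thus $b_j=pb_jq$, and $\operatorname{supp}b_j\subseteq\Omega$. Moreover,
$$b_1b_1^*=p-a_0,\qquad b_2b_2^*=2(a_0-a_1),\qquad b_3b_3^*=2(p+a_1).$$
It follows that
$$p-v=b_1b_1^*+\tfrac{n-1}{2n}b_2b_2^*,\qquad p+v=\tfrac12b_3b_3^*+\tfrac1{2n}b_2b_2^*.\tag{5.1}$$

Take $\mathfrak B$ to consist of
$$p,\quad y,\quad uy,\quad p\pm y,\quad p\pm uy,\quad b_j,\quad yb_j,\quad (y\pm uy)b_j\qquad(j=1,2,3).$$
The first three elements give the squares $p$, $u$ and $u^3$. The assertion follows from (5.1) and the identities
$$u\pm u^2=y(p\pm v)y^*,$$
$$2(u-u^3)=(y+uy)(p-v)(y+uy)^*+(y-uy)(p+v)(y-uy)^*,$$
$$(p\pm y)(p\pm y)^*=p+u\pm(y+y^*),$$
$$(p\pm uy)(p\pm uy)^*=p+u^3\pm(uy+y^*u).\qquad∎$$

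## 6. Prescribing the non-eigenvalues of a Cayley graph

We use an elementary fact twice. The strictly positive real combinations of finitely many rational vectors form an open subset of their real span, and each rational point of this subset is a strictly positive rational combination.

**Proposition 6.1.** *Let $\Lambda\subset\overline{\mathbb Q}$ be a Galois-stable set of finite size $D\ge1$ containing no algebraic integers. Take $G$ and $\Sigma$ as in § 5, with $n=2(153D+2)$. For every positive integer $m$ there is $w=w^*\in\mathbb ZG$ such that:*

1) *$\operatorname{supp}w=\Sigma$, and the coefficients on $\Sigma$ are positive multiples of $m$;*

2) *$w-\lambda$ is invertible in $\mathbb CG$ for every $\lambda\in\Lambda$;*

3) *every $\lambda\in\mathbb C\setminus\Lambda$ is an eigenvalue of $w$.*

*Proof.* Put $M(x)=\prod_{\lambda\in\Lambda}(x-\lambda)$ and $R=\mathbb Q[x]/(M)$, and let $\xi\in R$ be the class of $x$. We first construct a unit over $R$. We then realize it as a Schur complement in $w-\xi$.

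*Step 1. Choice of scalars.* Choose distinct integers $\vartheta_1,\dots,\vartheta_{2D}$ divisible by $m|K|$. Take the first $D$ larger than all real elements of $\Lambda$, and the last $D$ smaller than all of them. Put $c_j=(\vartheta_j-\xi)^{-1}\in R$.

Any $D$ of the $c_j$ form a basis of $R$, since a linear relation would give a nonzero multiple of $M$ of degree less than $D$. Hence the set $\mathcal C$ of their strictly positive combinations is open in $R\otimes\mathbb R$.

By making one half of the coefficients dominate the other, choose $\gamma\in\mathcal C$ positive at all real elements of $\Lambda$. Likewise choose an invertible $\gamma_2\in\mathcal C\cap R$ negative at all of them. The algebra $R\otimes\mathbb R$ is a product of copies of $\mathbb R$ and $\mathbb C$, so $-\gamma\gamma_2$ is a square in it. Approximating a square root by $\sigma\in R$, we obtain
$$\gamma_1:=-\sigma^2/\gamma_2\in\mathcal C.$$

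Let $\mathcal W\subset RG$ be the $R$-span of $z_1,\dots,z_7$. It is spanned over $\mathbb Q$ by the elements $c_jh$ with $h\in\mathcal H$. Let $\mathcal O\subset\mathcal W\otimes\mathbb R$ be the open cone of their strictly positive combinations. Since $\gamma_1,\gamma_2\in\mathcal C$ and
$$(u+p+z_k)+(u+p-z_k)=2u+2p,$$
we have
$$\gamma_1u+\gamma_2p\in\mathcal O.\tag{6.1}$$

*Step 2. A family of units.* For a rational number $0<\eta<1$ and a variable $z$, put
$$\alpha=z\eta\sigma,\qquad\beta=z\sigma/\gamma_2,\qquad\kappa=1-z-z\eta\gamma_2,$$
$$U=(e+p+\alpha y)(e+p+\beta y^*),\qquad Y(z)=U^*(e+\kappa p)U.$$
Since $y^2=0$, the element $Y(z)$ is invertible in the corner ring $(e+p)RG(e+p)$ whenever $z\in R$ and $\kappa$ is invertible. Expanding the product gives
$$\begin{aligned}Y(z)={}&e+\kappa p+(2\alpha\beta+\kappa\beta^2)u+\alpha^2\beta^2u^2+\alpha^2v\\&+(\alpha+\kappa\beta)(y+y^*)+\alpha^2\beta(uy+y^*u).\end{aligned}$$
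Thus $Y(z)-e$ is a polynomial of degree at most $4$ with coefficients in $\mathcal W$, and $Y(0)=e+p$. At $z=1$ we have $\alpha+\kappa\beta=0$, and
$$Y(1)=e-\eta(\gamma_1u+\gamma_2p)+\eta^2Y',$$
where $Y'\in\mathcal W$ does not depend on $\eta$.

Put $J=(1-\eta^2)e+\eta^2\tau^3$. Its support is $\Sigma$, and its coefficients there are positive. Since $\tau^3-e=-3u+3u^2-u^3\in\mathcal W$, relation (6.1) allows us to fix $\eta$ so small that
$$J-Y(1)\in\mathcal O.\tag{6.2}$$

*Step 3. Clearing denominators.* There is a monic polynomial $d\in\mathbb Q[x]$ of degree $\nu=4D+1$ such that
$$d(0)=0,\qquad d(\lambda)=\lambda,\qquad d'(\lambda)=d''(\lambda)=d'''(\lambda)=0\quad(\lambda\in\Lambda).$$
Indeed, $0\notin\Lambda$, and the unique interpolating polynomial of degree at most $4D$ is rational by Galois-stability. Add $xM^4$ to it.

For a variable $\theta$, the polynomial $d(\theta)-\xi$ is divisible by $(\theta-\xi)^4$ in $R[\theta]$. Therefore
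$$T(\theta)=(d(\theta)-\xi)\,Y\!\left(\frac{\theta}{\theta-\xi}\right)$$
is a polynomial in $\theta$ of degree $\nu$. Its leading coefficient is $Y(1)$, and $T(0)=-\xi(e+p)$. For large integers $\theta$, it is invertible in the corner ring, because $\kappa\to-\eta\gamma_2$ and $d(\theta)\to\infty$.

Consider
$$Z(\theta)=d(\theta)J-\xi(e+p)-T(\theta).$$
This polynomial has coefficients in $\mathcal W$, zero constant term, and leading coefficient $J-Y(1)$. Expand each coefficient in the elements $c_jh$, using positive rational coefficients for the leading one, as (6.2) permits. Then apply Proposition 5.1. We obtain
$$Z(\theta)=\sum_{j=1}^{2D}\ \sum_{b\in\mathfrak B}a_{j,b}(\theta)\,c_j\,bb^*,\tag{6.3}$$
where each $a_{j,b}\in\theta\,\mathbb Q[\theta]$ has degree at most $\nu$ and is nonnegative for large $\theta$.

Choose a positive integer $E$ with $Eb\in m\mathbb ZG$ for all $b\in\mathfrak B$. From now on, $\theta$ is a large multiple of a fixed integer, chosen so that $d(\theta)J\in m\mathbb ZG$ and all $a_{j,b}(\theta)$ are nonnegative multiples of $E^2$.

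*Step 4. The Schur complement.* Write each $a_{j,b}(\theta)/E^2$ as a sum of four integer squares. This gives $2D\cdot19\cdot4=152D$ squares $k_i^2$, which we index by $i=2,\dots,152D+1$. Let $(j(i),b(i))$ be the pair from which $k_i$ arises. Put
$$B_i=Ek_i\,b(i)\,\pi_i^{-1}\in(e+p)(\mathbb QG)q_i,$$
$$w_1=d(\theta)J+\sum_i\big(\vartheta_{j(i)}q_i+B_i+B_i^*\big).$$
Then $w_1=w_1^*\in m\mathbb ZG$. It is supported in $\Sigma$, and lies in the corner ring with identity $f_1=e+p+\sum_iq_i$.

Write $w_1-\xi f_1$ as a block matrix with respect to $e+p$ and the $q_i$. The part belonging to the $q_i$ is diagonal, with invertible entries $(\vartheta_{j(i)}-\xi)q_i$. By (6.3), its Schur complement is
$$d(\theta)J-\xi(e+p)-\sum_ic_{j(i)}B_iB_i^*=T(\theta).$$
Hence $w_1-\xi f_1$ is invertible in its corner. Evaluating $\xi$ at $\lambda$ gives the same conclusion for $w_1-\lambda f_1$, for every $\lambda\in\Lambda$.

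*Step 5. Making all other numbers eigenvalues.* There remain $D+1$ unused indices $i_0,\dots,i_D$ in $\{2,\dots,n/2\}$. The idempotent $q'=(1-\varepsilon_2)e_{K_2}$ satisfies $q'q=q'$ and commutes with $g_1$. Therefore
$$\Phi(X)=\sum_{k,l=0}^{D}\pi_{i_k}X_{kl}(g_1)\,q'\,\pi_{i_l}^{-1}$$
is a homomorphism from the ring of square matrices of size $D+1$ over $\mathbb C[t^{\pm1}]$ into $\mathbb CG$. It sends the identity matrix to an idempotent $f_2$ orthogonal to $f_1$.

Choose distinct integers $\mu_0,\dots,\mu_D$ divisible by $m|K|$. By partial fractions, there are a vector $\mathbf a\in(m|K|\mathbb Z)^{D+1}$ and a rational number $c\ne0$ such that
$$\sum_k\frac{\mathbf a_k}{\mu_k-x}=\frac{cM(x)}{\prod_k(\mu_k-x)}.$$
Put
$$X(t)=\operatorname{diag}(\mu_k)+t\,\mathbf a\mathbf 1^{\mathsf T}+t^{-1}\mathbf 1\mathbf a^{\mathsf T},\qquad w_2=\Phi(X).$$
Then $w_2=w_2^*\in m\mathbb ZG$ is supported in $\Omega$ and does not depend on $\theta$. The determinant formula for a rank-two perturbation gives
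$$\det(X(t)-x)=F(x)+c(t+t^{-1})M(x)\tag{6.4}$$
for some polynomial $F$.

For $\lambda\in\Lambda$, this determinant is independent of $t$. It is nonzero, since $X(1)$ is an integer matrix and $\lambda$ is not an algebraic integer. So $w_2-\lambda f_2$ is invertible in its corner.

For $\lambda\notin\Lambda$, (6.4) gives $t_0\in\mathbb C^\times$ and $\mathbf x\ne0$ with $X(t_0)\mathbf x=\lambda\mathbf x$. Define $\psi\in\mathbb C^G$ by
$$\psi(g_1^jh)=t_0^j\,q'(h)\qquad(j\in\mathbb Z,\ h\in C_2K_2),$$
and by zero elsewhere. Then $\psi\ne0$, $q'\psi=\psi$ and $g_1\psi=t_0\psi$. The nonzero function $f=\sum_k\mathbf x_k\pi_{i_k}\psi$ therefore satisfies $w_2f=\lambda f$ and $w_1f=0$.

*Step 6. Conclusion.* Put $w=w_1+w_2$. Assertion 3) follows from Step 5.

The element $w-\lambda$ is block diagonal with respect to $f_1$, $f_2$ and $1-f_1-f_2$. For $\lambda\in\Lambda$, the first two blocks are invertible by Steps 4 and 5, and the third is the nonzero scalar $-\lambda$. This proves 2).

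Finally, every coefficient of $d(\theta)J$ on $\Sigma$ is at least a positive constant times $\theta^\nu$. All other terms of $w$ are supported in $\Sigma$ and have coefficients $O(\theta^{\nu/2})$. So 1) holds for large $\theta$. ∎

**Theorem 6.1.** *For $\Lambda\subseteq\mathbb C$ the following conditions are equivalent:*

(i) *$\Lambda=N(\Gamma)$ for some infinite connected locally finite Cayley graph $\Gamma$ of a virtually abelian group;*

(ii) *$\Lambda$ is a finite Galois-stable subset of $\overline{\mathbb Q}$.*

*Proof.* By Proposition 2.2, (i) implies (ii). For the converse, the two-way infinite path realizes $\Lambda=\varnothing$. Otherwise, Proposition 2.3 allows us to assume that $\Lambda$ contains no algebraic integers.

Take $G$ and $\Sigma$ as in Proposition 6.1. Take $m$ from Proposition 4.1, and then $w$ from Proposition 6.1. Proposition 4.1 gives a graph $\operatorname{Cay}(H\rtimes G,S)$ whose set of eigenvalues is exactly $\mathbb C\setminus\Lambda$.

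Its identity component has the same eigenvalues and is a Cayley graph of $\langle S\rangle$. This group is virtually abelian, because $H$ is finite and $G$ is virtually abelian. It is infinite, because its image in $G$ contains $g_1$. ∎

**Corollary 6.1.** *A complex number is an eigenvalue of every infinite connected locally finite vertex-transitive graph if and only if it is transcendental.*

## 7. An example and two questions

### 7.1

The graphs of § 6 have very large degree. Here is a *Cayley graph of degree $6$ for which $0$ is not an eigenvalue*. Let
$$G=\langle a,b,c\mid a^2,\ b^2,\ (ab)^3,\ c^4,\ [a,c]\rangle=\operatorname{Sym}(3)*_{\langle a\rangle}(\mathbb Z/2\times\mathbb Z/4),$$
and let $S=\{a,b,c,c^{-1},ac,ac^{-1}\}$. The group $G$ is infinite. The adjacency operator is $X+J$, where
$$X=a+b,\qquad F=c+c^{-1},\qquad J=(1+a)F.$$
We have $X^{-1}=\tfrac12(a+b-aba)$, and hence $(1+a)X^{-1}(1+a)=1+a$. It follows that $JX^{-1}J=JF$.

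The element $1+F$ is invertible, since its values at the characters of $\langle c\rangle$ are $3,1,-1,1$. Thus
$$(X+J)\big(X^{-1}-X^{-1}J(1+F)^{-1}X^{-1}\big)=1.$$
Applying $*$ gives a left inverse as well. So $0\in N(\operatorname{Cay}(G,S))$.

### 7.2

If the degrees of $\Gamma$ are at most $d$, then $N(\Gamma)$ contains no real number greater than $d$ [1, Proposition 6.4]. Unbounded degrees are therefore unavoidable in Theorem 3.1 in general. For finite $\Lambda$ they are unnecessary, by Theorem 6.1.

Two questions are not settled here.

1) Is every Galois-stable set whose real elements are bounded above equal to $N(\Gamma)$ for a graph of bounded degree?

2) Can $N(\Gamma)$ be infinite for a vertex-transitive graph?
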